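# Fixed-energy inverse scattering for the $N$-body problem from a single break-up wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inverse scattering for $N\ge 3$ quantum particles in $\mathbb R^3$ with bounded, compactly supported interactions of any size. We show that the complete break-up amplitude of one outgoing wave, at one positive energy, determines every central pair potential, unless it vanishes identically. The wave may come from a collision of two bound clusters or from an unknown compactly supported source. The potentials inside the clusters are recovered as well, and unknown many-body forces are allowed. For three particles and potentials without symmetry, the break-up amplitudes at one energy determine all three potentials when the two intercluster potentials are generic.

Both results rest on a description of the amplitude at the collision planes. It continues meromorphically through zero relative momentum of a pair, and the continuation is related to the physical amplitude by the scattering matrix of that pair. Bound states and half-bound states of the subsystems are allowed throughout.

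## 1. Introduction

### 1.1. The $N$-body problem

Consider $N\ge3$ particles of given masses in $\mathbb R^3$. With the center of mass removed, the configuration space is $\mathbb R^n$, $n=3N-3$. We use the Euclidean structure in which the kinetic energy is the positive Laplacian $\Delta$.

For a partition $c$ of the particles into clusters, let $X_c$ be the subspace on which the particles of each cluster coincide, and let $X^c=X_c^\perp$. As in [Ma], we write $z=(z_c,z^c)$, with subscripts for $X_c$ and superscripts for $X^c$. We write $c\le a$ if $c$ refines $a$. A *pair* $\alpha$ is a partition whose only nontrivial cluster has two elements. Then $X^\alpha\cong\mathbb R^3$, and $X_\alpha$ is called a *collision plane*.

Our Hamiltonians are
$$H=\Delta+V,\qquad V=\sum_c V^c(z^c),\qquad V^c\in L^\infty(X^c;\mathbb R)\text{ compactly supported},\tag{1.1}$$
where the sum omits the partition into singletons. The $V^\alpha$ are the pair potentials, and the other terms are many-body forces. We put $R(E)=(H-E)^{-1}$ and fix an energy $\lambda^2$, $\lambda>0$.

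Let $a$ have two clusters, and let $\phi$ be an eigenfunction of $H^a=\Delta_{z^a}+\sum_{c\le a}V^c$ for a discrete eigenvalue $E_a$. A collision of the two clusters is described by the incident and scattered waves
$$\Phi_k=\phi(z^a)e^{ik\cdot z_a},\qquad u=-R(\lambda^2+i0)\sum_{c\not\le a}V^c\Phi_k,\qquad |k|^2=\lambda^2-E_a.\tag{1.2}$$

More generally, a *source* is the sum of a compactly supported $L^2$ function and finitely many terms $W(z^c)\Phi_k$, where $c\not\le a$ and $W$ is bounded and compactly supported. An *outgoing wave* is $u=R(\lambda^2+i0)f$ for a source $f$. Its *break-up amplitude* is the usual on-shell $T$-matrix element
$$A(\zeta)=\lim_{t\downarrow0}\int e^{-i\zeta\cdot z}\big(f-VR(\lambda^2+it)f\big)\,dz,\qquad \zeta\in\mathcal F=\{|\zeta|=\lambda\}\setminus\bigcup_\alpha X_\alpha.\tag{1.3}$$
We will see that this limit exists and is the far-field pattern of $u$ in the directions where all particles separate.

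**Theorem 1.** *Let $H,H'$ be of the form (1.1), with the same masses. Let $A,A'$ be the break-up amplitudes of an outgoing wave of $H$ and of an outgoing wave of $H'$, at the same energy $\lambda^2>0$. Suppose that $A\not\equiv0$, and that $A=A'$ on a nonempty open subset of $\mathcal F$. Then $V^\alpha=V'^\alpha$ for every pair $\alpha$ for which both potentials are radial.*

*In particular, if both systems have only central pair forces, then $H=H'$.*

The two sources are unknown and need not agree. The condition $A\not\equiv0$ says that complete break-up occurs. It cannot be dropped: if the clusters in (1.2) do not interact, then $A=0$ whatever their internal potentials are.

### 1.2. Review of earlier work

For two particles, the scattering matrix at one energy determines a compactly supported potential [No1, Ra]. For more particles, the uniqueness results known to us are of three kinds.

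- **High energy.** High-energy limits of scattering operators determine the potentials or effective interactions [EW, No2, Wan].
- **All particles incoming freely.** For three particles, the singularities of the free-to-free scattering matrix at one energy determine the two-body scattering matrices at lower energies [Va]. This requires three particles to be brought together independently.
- **Two clusters incoming.** Uhlmann and Vasy [UV1, UV2] took up this experimentally natural case at finite energy. They recover information on an effective interaction from an interval of energies, assuming that the unknown potentials are small.

We know of no earlier uniqueness theorem for two-cluster initial states at a single energy.

On the direct side, Isozaki [Is] and Skibsted [Sk] studied the smoothness of amplitudes with a two-cluster initial state, and Isozaki found their leading singularities at the collision planes for three particles. Analyticity properties for dilation analytic potentials go back to Balslev [Ba].

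The starting point of this paper is Ma's Fredholm theory for the three-body Helmholtz operator [Ma]. Its delicate region is that of zero relative momentum along a collision plane. That work excludes bound and half-bound states, and leaves open the refined asymptotics of solutions and the behavior of the scattering matrix near this region. We describe the break-up amplitude there for the class (1.1), and show that this region encodes the pair potential. We do not use the calculus of [Ma].

### 1.3. Motivating the role of the collision planes

In an $N$-body wave of fixed energy, the energy $\sigma^2=|\zeta^\alpha|^2$ of a pair is not fixed. It tends to zero as $\zeta$ approaches $X_\alpha$. A slow pair keeps interacting after the other particles have left, so the amplitude near $X_\alpha$ is a superposition of two-body scattering states. The coefficients in this superposition depend on everything else in the system, but they are *even* in $\sigma$. Comparing $\sigma$ with $-\sigma$ eliminates them.

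This is the idea of final state interactions, due to Watson [Wat] and Migdal [Mi]. The physics literature also has a formal version as a discontinuity relation [AA].

### 1.4. Statements of the main theorems

Let $S^\alpha(\sigma)$ be the scattering matrix of $h^\alpha=\Delta_{z^\alpha}+V^\alpha$ at energy $\sigma^2$, acting on $L^2(\mathbb S^2)$. Call $\eta\in X_\alpha$ *regular* if $|\eta|=\lambda$ and $\eta$ lies on no other collision plane.

**Theorem 2.** *Let $u$ be an outgoing wave of a Hamiltonian (1.1).*

1. *The limit (1.3) exists and is real analytic on $\mathcal F$. For a constant $c_{n,\lambda}\ne0$ and each $\zeta\in\mathcal F$,*
$$u(s\zeta/\lambda)=c_{n,\lambda}\,s^{-(n-1)/2}e^{i\lambda s}\big(A(\zeta)+O(s^{-1})\big),\qquad s\to\infty.$$
2. *Let $\eta\in X_\alpha$ be regular. There is a function $\mathcal A$, holomorphic near $(\eta,0,0)$, such that $A(\zeta)=|\zeta^\alpha|^{-2}\mathcal A(\zeta_\alpha,\zeta^\alpha,|\zeta^\alpha|)$ for $\zeta\in\mathcal F$ near $\eta$.*
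3. *Put $\eta(\sigma)=(1-\sigma^2/\lambda^2)^{1/2}\eta$. The function $A_\eta(\sigma,\omega)=A(\eta(\sigma),\sigma\omega)$, $\omega\in\mathbb S^2$, continues meromorphically from small $\sigma>0$ to a neighborhood of $\sigma=0$. For small $\sigma>0$,*
$$A_\eta(-\sigma,-\omega)=\big(S^\alpha(\sigma)^{-1}A_\eta(\sigma,\cdot)\big)(\omega).\tag{1.4}$$

For potentials without symmetry we use all incident directions.

**Theorem 3.** *Let $N=3$ and $a=(12)$, with no three-body force. Fix $V^{12}$, a bound state $\phi$ of $h^{12}$ with negative energy, a number $\lambda>0$ and a ball $\mathbb B\subset\mathbb R^3$. There is a dense $G_\delta$ set $\mathcal G\subset L^\infty(\mathbb B;\mathbb R)^2$ with the following property.*

*Let $(V^{13},V^{23})\in\mathcal G$, and let $A_k$ be the break-up amplitude of the wave (1.2). Let $H'$ be any three-body Hamiltonian (1.1) with the same masses. If each $A_k$ is also the break-up amplitude of an outgoing wave of $H'$ at energy $\lambda^2$, then $V'^\alpha=V^\alpha$ for all three pairs.*

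No genericity is required of $H'$ or of $V^{12}$.

### 1.5. Summary of main innovations and future directions

The main points are the proof of the exact identity (1.4) for every $N$, and its use for uniqueness.

The analytic tool is complex distortion [Hu] along Graf's vector field, a combination due to Gérard [Ge]. We add an exponential weight at almost the optimal rate. The commutator estimate behind this is akin to those of [GIS]. The pole used in Lemma 6.2 is that of Chew and Low [CL].

We do not treat potentials with infinite range. We also do not remove the genericity in Theorem 3, or extend that theorem to $N\ge4$. Whether the *elastic* amplitude at one energy suffices remains open.

## 2. Preliminaries

All potentials, and the compactly supported ingredients of all sources, are supported in balls of radius $\rho_0$ about the origin. We write $r=\langle z\rangle$, $D=-i\nabla$ and $\hat w(\zeta)=\int e^{-i\zeta\cdot z}w\,dz$. The dot product of complex vectors is bilinear.

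### 2.1. The two-body problem

Let $h=\Delta+W$ on $\mathbb R^3$, with $W$ real, bounded and compactly supported. Put $\Gamma_\sigma(y)=e^{i\sigma|y|}/4\pi|y|$.

We use the following facts from [DZ, Chapter 3]. The resolvent $(h-\sigma^2)^{-1}:L^2_{\rm comp}\to H^2_{\rm loc}$ continues meromorphically from $\operatorname{Im}\sigma>0$ to $\mathbb C$. It has no poles on $\mathbb R\setminus\{0\}$, and at most a double pole at $0$. Away from the poles, $w\mapsto w+\Gamma_\sigma*(Ww)$ is injective.

For $p\in\mathbb C^3$, set $\psi(p,\sigma)=e^{-ip\cdot y}-(h-\sigma^2)^{-1}We^{-ip\cdot y}$. Then
$$\psi+\Gamma_\sigma*(W\psi)=e^{-ip\cdot y},\qquad (h-\sigma^2)\psi=(p\cdot p-\sigma^2)e^{-ip\cdot y}.\tag{2.1}$$
For $\sigma>0$, the adjoint of the standard formula for the unitary scattering matrix is $S(\sigma)^{-1}=I+\Sigma(\sigma)$, where $\Sigma$ has kernel
$$\Sigma(\sigma;\omega,\omega')=\frac{i\sigma}{8\pi^2}\int e^{i\sigma\omega'\cdot y}\,W(y)\,\psi(\sigma\omega,-\sigma;y)\,dy .$$
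This kernel is meromorphic in $\sigma$, with values in $C(\mathbb S^2\times\mathbb S^2)$.

**Lemma 2.1.** *For $\sigma>0$,*
$$\psi(\sigma\omega,-\sigma)=\psi(\sigma\omega,\sigma)+\int_{\mathbb S^2}\Sigma(\sigma;\omega,\omega')\,\psi(\sigma\omega',\sigma)\,d\omega'.$$

*Proof.* We have $\Gamma_\sigma(y)-\Gamma_{-\sigma}(y)=\frac{i\sigma}{8\pi^2}\int e^{-i\sigma\omega'\cdot y}d\omega'$. By (2.1), the injective map $w\mapsto w+\Gamma_\sigma*(Ww)$ therefore sends both sides to $e^{-i\sigma\omega\cdot y}+\int\Sigma(\sigma;\omega,\omega')e^{-i\sigma\omega'\cdot y}d\omega'$. ∎

If $W$ is radial, $S(\sigma)$ acts on spherical harmonics of degree $\ell$ as a scalar $S_\ell(\sigma)$.

**Lemma 2.2.** *Let $W,W'$ be real, bounded and compactly supported. Each of the following conditions implies $W=W'$.*

1. *$S(\sigma)=S'(\sigma)$ for one $\sigma>0$.*
2. *Both potentials are radial, and $S_\ell(\sigma)=S'_\ell(\sigma)$ for one $\ell$ and all $\sigma$ in an interval of positive numbers.*

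*Proof.* Part (1) is the theorem of Novikov and Ramm [No1, Ra].

For (2), let $\varphi(s,E)\sim s^{\ell+1}$ be the regular solution of
$$-\partial_s^2\varphi+\big(\ell(\ell+1)s^{-2}+W\big)\varphi=E\varphi,$$
and let $\tilde\varphi$ be that for $W'$. Both are entire in $E$. Equality of the phase shifts at $E=\sigma^2$ makes them proportional for $s\ge\rho_0$. Their Wronskian at $\rho_0$ thus vanishes on an interval of energies, hence for all $E$. So the Weyl functions $\partial_s\varphi/\varphi$ and $\partial_s\tilde\varphi/\tilde\varphi$ at $s=\rho_0$ agree.

The Borg–Marchenko theorem [Be] says that a real potential, locally integrable on $(0,\rho_0]$, is determined by its Weyl function at the regular endpoint $\rho_0$. This gives $W=W'$. ∎

### 2.2. The Mourre estimate and Graf's vector field

For a vector field $G$, put $Q_G=\frac12(G\cdot D+D\cdot G)$.

The operator $H$ has no positive eigenvalues or thresholds [FH2]. The limit $R(\lambda^2+i0)$ exists from $r^{-1}L^2$ to $rL^2$ [PSS]. The Mourre estimate with its sharp constant [FH1], [DG, §6.4] says that for each $\mu>0$ there is an open interval $J\ni\lambda^2$ such that
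$$\Pi\, i[H,Q_z]\,\Pi\ge(2\lambda^2-\mu)\Pi,\qquad\Pi=1_J(H).\tag{2.2}$$
These results apply to (1.1), with commutators read as forms, since $y\cdot\nabla V^c=\operatorname{div}(yV^c)-(\dim X^c)V^c$.

**Lemma 2.3** ([Gr], [DG, §5.2]). *For every $\rho\ge1$ there is a smooth real function $g$ on $\mathbb R^n$ whose gradient $G$ has the following properties.*

1. *$G(z)-z$ and all its derivatives are bounded. Moreover $|g''|\le C_0$ and $|\Delta^2g|\le C_0\rho^{-2}$, with $C_0$ independent of $\rho$.*
2. *$G^c(z)=0$ whenever $|z^c|\le\rho$.*
3. *There is a partition of unity $\chi_c\ge0$, indexed by all partitions, such that $z^c$ is bounded on $\operatorname{supp}\chi_c$ and $\xi\cdot g''\xi\ge\sum_c\chi_c|\xi_c|^2$ for $\xi\in\mathbb R^n$.*

The references construct $g$ for one $\rho$, and the general case follows by scaling. By (1) and (2), $|G^c(z)|\le C_0|z^c|$. We always take $\rho\ge2\rho_0$.

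## 3. Complex distortion of outgoing waves

### 3.1. The distorted Hamiltonian

Put
$$z_\theta=z+\theta G(z),\qquad j_\theta=\det(I+\theta g''),\qquad U_\theta w=j_\theta^{1/2}w(z_\theta).$$
For small real $\theta$, the map $z\mapsto z_\theta$ is a diffeomorphism and $U_\theta$ is unitary. By Lemma 2.3(2), this diffeomorphism maps each slice $\{z^c=y\}$ with $|y|\le\rho$ onto itself. It therefore leaves each $V^c(z^c)$ unchanged, and
$$H_\theta:=U_\theta HU_\theta^{-1}=U_\theta\Delta U_\theta^{-1}+V .$$
The coefficients on the right extend holomorphically to small complex $\theta$, and are bounded. As operators $H^2\to L^2$,
$$e^{\delta r}H_\theta e^{-\delta r}=H-\theta K+2i\delta B+O(|\theta|^2+\delta^2),\tag{3.1}$$
where
$$K=i[H,Q_G]=2D\cdot g''D-\tfrac12\Delta^2g,\qquad B=Q_{\nabla r}.$$

**Lemma 3.1.** *Let $0<\gamma<\lambda$. If $\rho$ is large, there are $\mu_0>0$ and an open interval $J\ni\lambda^2$ such that $\Pi(K-2\gamma B)\Pi\ge\mu_0\Pi$.*

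*Proof.* Let $\mu>0$ be small, and fix $\rho$ with $C_0\rho^{-2}\le\mu$. Let $w$ be a unit vector in the range of $\Pi$, and put $m=\langle w,Kw\rangle$.

The operator $Q_G-Q_z$ has first order and bounded coefficients, and $\|(H-\lambda^2)\Pi\|\le|J|$. Hence $\|\Pi[H,Q_G-Q_z]\Pi\|=O(|J|)$. By (2.2), $m\ge2\lambda^2-2\mu$ if $J$ is small.

On $\operatorname{supp}\chi_c$ we have $|\nabla r\cdot\xi|\le|\xi_c|+C|\xi|/r$. Lemma 2.3(3) then gives
$$\langle w,Bw\rangle^2\le\|\nabla r\cdot Dw\|^2\le\tfrac m2+\tfrac\mu4+C\|r^{-1/2}Dw\|^2 .$$
The operator $r^{-1/2}D\Pi$ is compact, and $\Pi\to0$ strongly as $J$ shrinks to $\{\lambda^2\}$. So the last term is at most $\mu/2$ for small $J$, uniformly in $w$. Thus
$$\langle w,(K-2\gamma B)w\rangle\ge m-2\gamma(m/2+\mu)^{1/2}.$$
The right side increases with $m$ for $m\ge2\lambda^2-2\mu$. Its value at the left endpoint tends to $2\lambda(\lambda-\gamma)>0$ as $\mu\to0$. ∎

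**Lemma 3.2.** *With $\gamma$ and $\rho$ as above, there are $t_0,C>0$ such that for all small $\epsilon>0$ the operator*
$$e^{\epsilon\gamma r}(H_{i\epsilon}-E)e^{-\epsilon\gamma r}:H^2\to L^2,\qquad |E-\lambda^2|\le t_0,\quad \operatorname{Im}E\ge0,$$
*has an inverse of norm at most $C/\epsilon$.*

*Proof.* Take $t_0<\frac12\operatorname{dist}(\lambda^2,\partial J)$, and let $F$ be the image of $w\in H^2$. By (3.1),
$$F=(H-E)w-i\epsilon(K-2\gamma B)w+O(\epsilon^2\|w\|_{H^2}).$$
Apply $I-\Pi$ and absorb small terms to get
$$\|(I-\Pi)w\|_{H^2}\le C(\|F\|+\epsilon\|\Pi w\|).$$
Next pair $F$ with $\Pi w$ and take imaginary parts. Lemma 3.1 and $\operatorname{Im}E\ge0$ give
$$\epsilon\mu_0\|\Pi w\|\le\|F\|+C\epsilon\|(I-\Pi)w\|_{H^2}+C\epsilon^2\|\Pi w\| .$$
Together these yield $\|w\|_{H^2}\le C\epsilon^{-1}\|F\|$.

At $E=\lambda^2+it_0$ the operator is invertible by a Neumann series. The method of continuity extends this to the half-disc. ∎

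### 3.2. Distortion of the sources

**Lemma 3.3.** *If $f$ is a source, there is $\delta_1>0$ such that $f_\theta=U_\theta f$ extends holomorphically to $|\theta|<\delta_1$, with values in $e^{-\delta_1r}L^2$.*

*Proof.* The compactly supported part is unchanged by $U_\theta$, since $G=0$ for $|z|\le\rho$. For $f=W(z^c)\Phi_k$ we have
$$f_\theta=j_\theta^{1/2}\,W(z^c)\,\phi(z^a_\theta)\,e^{ik\cdot z_\theta}.$$

Fix $z_a$, and regard $Y=G^a(z_a,\cdot)$ as a vector field on $X^a$. Its derivatives are bounded and $|Y|\le C_0|z^a|$, uniformly in $z_a$. Its flow $z^a\mapsto z^a+\theta Y$ preserves the potentials of $H^a$. Let $U^Y_\theta$ be the associated unitary operator on $L^2(X^a)$. As in (3.1),
$$e^{\delta\langle z^a\rangle}U_\theta^YH^a(U^Y_\theta)^{-1}e^{-\delta\langle z^a\rangle}=H^a+O(|\theta|+\delta).$$
For a small fixed $\delta>0$, the Riesz projection $P_\theta$ of the distorted operator, taken around $E_a$, is thus holomorphic in small $\theta$ and bounded on $e^{-\delta\langle z^a\rangle}L^2$. The bounds are uniform in $z_a$.

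Since $P_0$ has finite rank, $\phi=P_0w$ for some polynomial multiple $w$ of a Gaussian. For real $\theta$ we have $U^Y_\theta\phi=P_\theta U_\theta^Yw$. Hence $\phi(z_\theta^a)$ extends holomorphically with values in $e^{-\delta\langle z^a\rangle}L^2(X^a)$, uniformly in $z_a$.

Finally, $X_a\cap X_c=\{0\}$, because $a$ has two clusters and $c\not\le a$. So $r\le C\langle z^a\rangle$ on $\operatorname{supp}W(z^c)$. Part of the decay in $z^a$ therefore absorbs the bound $|e^{ik\cdot z_\theta}|\le e^{C|\theta|r}$ and makes the integral over $z_a$ converge. ∎

### 3.3. Deformation of integrals

Fix $0<\gamma'<\gamma<\lambda$ and $\rho$ as in Lemma 3.1. Take $t_0$ as in Lemma 3.2, or any smaller positive number, and put
$$\mathbb D=\{|E-\lambda^2|<t_0,\ \operatorname{Im}E>0\}.$$
For small $\epsilon>0$ define
$$u_\epsilon(E)=j_{i\epsilon}^{1/2}(H_{i\epsilon}-E)^{-1}f_{i\epsilon}.$$
By Lemmas 3.2 and 3.3, this function is continuous on $\overline{\mathbb D}$ and holomorphic in $\mathbb D$, with values in $e^{-\epsilon\gamma r}L^2$.

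**Proposition 3.4.** *The following holds for all sufficiently small $\epsilon$. Let $W$ be a sum of some of the terms of $V$. Suppose that for $z\in\operatorname{supp}W$ the function $v(E,z_\theta)$ extends from real $\theta$ to a holomorphic function of $E\in\mathbb D$ and $|\theta|<2\epsilon$. Suppose also that, locally uniformly in $E$,*
$$|v(E,z_\theta)|\le Cr^Ce^{3\lambda|\theta|r},\qquad|v(E,z_{i\epsilon})|\le Ce^{\epsilon\gamma'r}.\tag{3.2}$$
*Then*
$$\int v(E,z)\,W\,R(E)f\,dz=\int v(E,z_{i\epsilon})\,W\,u_\epsilon(E)\,dz,\qquad E\in\mathbb D.\tag{3.3}$$

*Proof.* Fix a closed disc $\mathbb D_0\subset\mathbb D$. By (3.1) and a Neumann series, there is $\delta_0\in(0,\delta_1)$ such that $(H_\theta-E)^{-1}$ is bounded on $e^{-\delta r}L^2$, and holomorphic in $\theta$, for $|\theta|\le\delta_0$, $0\le\delta\le\delta_0$ and $E\in\mathbb D_0$.

Take $\epsilon$ with $(2+6\lambda)\epsilon<\delta_0$. For $E\in\mathbb D_0$, the integral
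$$\int v(E,z_\theta)\,W\,j_\theta^{1/2}(H_\theta-E)^{-1}f_\theta\,dz$$
is holomorphic in $|\theta|<2\epsilon$. For real $\theta$, a change of variables shows that it equals the left side of (3.3). It is therefore constant in $\theta$, which proves (3.3) on $\mathbb D_0$.

Both sides of (3.3) are holomorphic in $E\in\mathbb D$. For the right side this follows from $\gamma'<\gamma$. For the left side, (3.1) with $\theta=0$ shows that $R(E)f$ decays exponentially in $H^2$, locally uniformly in $E$. So (3.3) holds on $\mathbb D$. ∎

## 4. The break-up amplitude: proof of Theorem 2

### 4.1. Away from the collision planes

Let $\zeta_0\in\mathcal F$. For each $c$ occurring in $V$, the projection $(\zeta_0)_c$ has length less than $\lambda$. Choose $\gamma''<\gamma'<\gamma<\lambda$ with $\gamma''$ larger than all these lengths. For real $\zeta$ near $\zeta_0$,
$$\zeta\cdot z\le\gamma''|z|+C\qquad\text{on }\operatorname{supp}V.\tag{4.1}$$

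Since $G-z$ is bounded, $v=e^{-i\zeta\cdot z}$ satisfies (3.2). Apply Proposition 3.4 with $W=V$ and let $E\to\lambda^2$. The limit (1.3) exists and equals
$$A(\zeta)=\hat f(\zeta)-\int e^{-i\zeta\cdot z_{i\epsilon}}\,V\,u_\epsilon(\lambda^2)\,dz.\tag{4.2}$$
Both integrals converge exponentially, also for complex $\zeta$ near $\zeta_0$. Hence $A$ is real analytic.

For the far field, let $Z=s\zeta_0/\lambda$ with $s$ large. On the supports of $V$ and $f$ we have $|Z-z|\ge(s+|z|)/C$. The free resolvent kernel is a Hankel function of the distance. For $z\in\operatorname{supp}V$ it extends to $z_\theta$ as
$$\Gamma_E^{(n)}(Z-z_\theta)=c_{n,\sqrt E}\;d^{-(n-1)/2}e^{i\sqrt Ed}\big(1+O(|d|^{-1})\big),$$
where
$$d=\big((Z-z_\theta)\cdot(Z-z_\theta)\big)^{1/2}=|Z-z|-\theta\,\frac{Z-z}{|Z-z|}\cdot G(z)+O(|\theta|^2r).$$
We have $(Z-z)\cdot z/|Z-z|\le Z\cdot z/s$. By (4.1), if $t_0$ and $\epsilon$ are small, the function $s^{(n-1)/2}\Gamma_E^{(n)}(Z-z_\theta)$ satisfies (3.2) uniformly in $s$.

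Now apply Proposition 3.4 to $R(E)f=\Gamma_E^{(n)}*(f-VR(E)f)$, and let $E\to\lambda^2$:
$$u(Z)=\int\Gamma^{(n)}_{\lambda^2}(Z-z)f\,dz-\int\Gamma^{(n)}_{\lambda^2}(Z-z_{i\epsilon})\,V\,u_\epsilon(\lambda^2)\,dz .$$
The region $r>s^{1/2}$ contributes $O(s^{-\infty})$. In the remaining region, $\lambda d=\lambda s-\zeta_0\cdot z_\theta+O(r^2/s)$. Comparison with (4.2) proves part (1).

### 4.2. At a collision plane

Let $\eta\in X_\alpha$ be regular, and put $W=V-V^\alpha$. Then $|\eta_c|<\lambda$ for every $c$ occurring in $W$. We can therefore choose $\gamma''<\gamma'<\gamma<\lambda$ so that, for real $\xi\in X_\alpha$ near $\eta$,
$$\xi\cdot z\le\gamma''|z|+C\qquad\text{on }\operatorname{supp}W.\tag{4.3}$$

**Complex extension of the two-body solutions.** Let $\psi$ be the function of §2.1 for $h^\alpha$, and put
$$\Omega=\mathbb R^3\cup\{y+y':\ y\in\mathbb R^3,\ |y|\ge\rho,\ y'\in\mathbb C^3,\ |y'|\le|y|/4\}.$$
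Let $\mathcal K_\delta$ be the Banach space of continuous functions $w$ on $\Omega$ with $\sup e^{-\delta|y|}|w(y)|<\infty$.

The formula $\psi=e^{-ip\cdot y}-\Gamma_\sigma*(V^\alpha\psi)$ extends $\psi$ to $\Omega$ by analytic continuation. Indeed, since $\rho\ge2\rho_0$, the squared distance from $y+y'$ to a point of $\operatorname{supp}V^\alpha$ has positive real part. Linear identities between such functions persist on $\Omega$. For each $\delta>0$, the map
$$(p,\sigma)\mapsto\sigma^2\psi(p,\sigma)\in\mathcal K_\delta\quad\text{is holomorphic near }0\in\mathbb C^4.\tag{4.4}$$

Recall that $z^\alpha_\theta=z^\alpha$ for $|z^\alpha|\le\rho$, and that $|z^\alpha_\theta-z^\alpha|\le C_0|\theta||z^\alpha|$ everywhere. So $z_\theta^\alpha\in\Omega$ for small $\theta$. If $p$ is real, $\operatorname{Im}\sigma\ge0$ and $\sigma$ is not a pole, the same formula gives
$$|\psi(p,\sigma;z_\theta^\alpha)|\le C\exp\big(C_1|\theta|(|p|+|\sigma|)r\big),\tag{4.5}$$
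with $C_1$ depending only on $C_0$.

**A formula for the amplitude.** For real $\zeta$ and $\operatorname{Im}E>0$, let $\sigma(E)=(E-|\zeta_\alpha|^2)^{1/2}$ with positive imaginary part. Put
$$v(E,z)=e^{-i\zeta_\alpha\cdot z_\alpha}\,\psi(\zeta^\alpha,\sigma(E);z^\alpha).$$
By (2.1), $(\Delta+V^\alpha-E)v=(|\zeta|^2-E)e^{-i\zeta\cdot z}$. Pairing this with the exponentially decaying function $R(E)f$ gives
$$\int e^{-i\zeta\cdot z}\big(f-VR(E)f\big)\,dz=\int v\,\big(f-WR(E)f\big)\,dz,\tag{4.6}$$
because both sides equal $(|\zeta|^2-E)\widehat{R(E)f}(\zeta)$.

Let $\zeta\in\mathcal F$ be near $\eta$, so that $\sigma(E)^2=|\zeta^\alpha|^2+E-\lambda^2$. Take $t_0$ and $|\zeta^\alpha|$ so small that $C_1(|\zeta^\alpha|+|\sigma(E)|)\le\gamma'-\gamma''$ on $\mathbb D$. By (4.3) and (4.5), $v$ satisfies (3.2).

Fix $\epsilon$ as in Proposition 3.4, and define
$$L_\xi w=\int e^{-i\xi\cdot z}w(z^\alpha)f\,dz-\int e^{-i\xi\cdot z_{i\epsilon}}\,w(z^\alpha_{i\epsilon})\,W\,u_\epsilon(\lambda^2)\,dz.\tag{4.7}$$
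For $\delta$ small relative to $\epsilon(\gamma-\gamma'')$ and $\delta_1$, this is a bounded functional on $\mathcal K_\delta$. It is holomorphic in $\xi\in X_\alpha\otimes\mathbb C$ near $\eta$.

Apply Proposition 3.4 to the right side of (4.6), and let $E\to\lambda^2$. Then $\sigma(E)\to|\zeta^\alpha|$, and we obtain
$$A(\zeta)=L_{\zeta_\alpha}\psi(\zeta^\alpha,|\zeta^\alpha|)\tag{4.8}$$
for $\zeta\in\mathcal F$ close enough to $\eta$. Part (2) follows from (4.4), with $\mathcal A(\xi,p,\sigma)=L_\xi\big(\sigma^2\psi(p,\sigma)\big)$.

**Continuation through $\sigma=0$.** By (4.8), the meromorphic continuation of $A_\eta$ is
$$A_\eta(\sigma,\omega)=L_{\eta(\sigma)}\psi(\sigma\omega,\sigma).\tag{4.9}$$
Since $\eta(\sigma)$ is even,
$$A_\eta(-\sigma,-\omega)=L_{\eta(\sigma)}\psi(\sigma\omega,-\sigma).$$
Applying $L_{\eta(\sigma)}$ to Lemma 2.1 gives (1.4). This completes the proof of Theorem 2. ∎

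## 5. Central potentials: proof of Theorem 1

The set $\mathcal F$ is connected, because the collision planes have codimension three. By Theorem 2(1), $A=A'$ on all of $\mathcal F$, and $A$ vanishes on no open subset.

Fix a pair $\alpha$ for which both potentials are radial. There is a regular $\eta\in X_\alpha$ with $A_\eta\not\equiv0$. Otherwise, by Theorem 2(2), $A$ would vanish on an open subset of $\mathcal F$ near a regular point.

Choose a spherical harmonic $Y$, of degree $\ell$, such that
$$F(\sigma)=\int_{\mathbb S^2}A_\eta(\sigma,\omega)\overline{Y(\omega)}\,d\omega\not\equiv0 .$$
The function $F$ is meromorphic near $0$, and is determined by its values for small $\sigma>0$. It is therefore the same for both systems. Identity (1.4) gives, for small $\sigma>0$,
$$S_\ell^\alpha(\sigma)=(-1)^\ell\,\frac{F(\sigma)}{F(-\sigma)}=S_\ell'^{\,\alpha}(\sigma).$$
By Lemma 2.2(2), $V^\alpha=V'^\alpha$. ∎

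## 6. Potentials without symmetry: proof of Theorem 3

From now on $N=3$, so every $\eta\in X_\alpha$ with $|\eta|=\lambda$ is regular. We write $L^k_\eta$ for the functional (4.7) associated with the wave (1.2).

### 6.1. A criterion at zero interaction energy

Let $\mathcal Z^\alpha$ be the space of polynomially bounded solutions of $h^\alpha v=0$. For $v\in\mathcal Z^\alpha$, Liouville's theorem shows that $v+\Gamma_0*(V^\alpha v)$ is a harmonic polynomial. Let $\mathcal Z_m^\alpha$ be the subspace on which this polynomial has degree at most $m$. It is finite-dimensional, by the Fredholm alternative.

Every $v\in\mathcal Z^\alpha$ extends to $\Omega$ with polynomial growth. Proposition 3.4 gives
$$L^k_\eta v=\lim_{t\downarrow0}\int e^{-i\eta\cdot z}\,v(z^\alpha)\,\big(f-(V-V^\alpha)R(\lambda^2+it)f\big)\,dz.\tag{6.1}$$
Thus $L^k_\eta v$ does not depend on the auxiliary choices in §4.2. We call the pair $\alpha$ *visible* if no nonzero $v\in\mathcal Z^\alpha$ satisfies $L^k_\eta v=0$ for all $\eta$ and $k$.

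**Lemma 6.1.** *If $\alpha$ is visible for $H$, and $H'$ is as in Theorem 3, then $V^\alpha=V'^\alpha$.*

*Proof.* Let $\Sigma,\Sigma'$ be the kernels of §2.1 for the two pair potentials. Fix $\omega$, and set
$$v_\sigma=\int_{\mathbb S^2}(\Sigma-\Sigma')(\sigma;\omega,\omega')\,\psi(\sigma\omega',\sigma)\,d\omega',$$
where $\psi$ belongs to $h^\alpha$. Subtract the identities (1.4) for the two systems and use (4.9). For each $\eta$ and $k$ we obtain $L^k_{\eta(\sigma)}v_\sigma=0$ for small $\sigma>0$.

The family $v_\sigma$ is meromorphic near $0$, with values in $\mathcal K_\delta$. Suppose it is not identically zero, and let $v_*\neq0$ be its leading Laurent coefficient. Then $h^\alpha v_*=0$, and $L_\eta^kv_*=0$ for all $\eta$ and $k$.

For real $y$ we have $|v_\sigma(y)|\le C|\sigma|^{-C}e^{|\sigma||y|}$. Cauchy's estimate on a circle of radius comparable to $\langle y\rangle^{-1}$ shows that $v_*$ is polynomially bounded. This contradicts visibility.

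So $v_\sigma\equiv0$. By (2.1),
$$\int(\Sigma-\Sigma')(\sigma;\omega,\omega')e^{-i\sigma\omega'\cdot y}\,d\omega'=0\qquad\text{for all }y .$$
Since $\omega$ was arbitrary, $\Sigma=\Sigma'$ for small $\sigma>0$. Lemma 2.2(1) finishes the proof. ∎

### 6.2. Nonvanishing of a form factor

Let $\beta$ be $(13)$ or $(23)$. With suitable orientations, there is $\vartheta\in(0,\pi/2)$ such that
$$z^\beta=\cos\vartheta\,z^a-\sin\vartheta\,z_a,\qquad z_\beta=\sin\vartheta\,z^a+\cos\vartheta\,z_a .$$
The momenta satisfy the same relations. For compactly supported $U$ and polynomially bounded $w$, a change of variables gives
$$\int e^{-i\zeta_a\cdot z_a}w(z^a)U(z^\beta)\Phi_k\,dz=\frac{\hat U(-q/\sin\vartheta)}{\sin^3\vartheta}\;\widehat{w\phi}(q\cot\vartheta),\qquad q=\zeta_a-k.\tag{6.2}$$

Let $\psi_a$ be the function of §2.1 for $h^a$. For $\eta\in\mathbb R^3$ with $|\eta|=\lambda$, put
$$M(\eta,k)=\widehat{\psi_\eta\phi}(q\cot\vartheta),\qquad\psi_\eta=\psi_a(\eta\sin\vartheta,\lambda\sin\vartheta),\qquad q=\eta\cos\vartheta-k .$$

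**Lemma 6.2.** *The function $M$ does not vanish identically on $\{|\eta|=\lambda\}\times\{|k|^2=\lambda^2-E_a\}$.*

*Proof.* Write
$$E_a=-\kappa^2,\quad \sigma=\lambda\sin\vartheta,\quad p=q\cot\vartheta,\quad \nu=V^a\phi,\quad \nu_1=V^a\psi_\eta .$$
Then $\phi=-\Gamma_{i\kappa}*\nu$ and $\psi_\eta=e^{-i\sin\vartheta\,\eta\cdot x}-\Gamma_\sigma*\nu_1$.

Put $\xi=p+\eta\sin\vartheta=(\eta-k\cos\vartheta)/\sin\vartheta$. From $k\cdot k=\lambda^2+\kappa^2$ we get $\xi\cdot\xi+\kappa^2=q\cdot q/\sin^2\vartheta$. Hence
$$M=-\sin^2\vartheta\,\frac{\hat\nu(\xi)}{q\cdot q}+M_1(p),\qquad M_1=\big((\Gamma_\sigma*\nu_1)(\Gamma_{i\kappa}*\nu)\big)^{\wedge}.\tag{6.3}$$

We claim that $M_1$ continues holomorphically to a neighborhood of the set $\{p\in\mathbb C^3:p\cdot p\in[0,\infty)\}$. Take Fourier transforms and use $(AB)^{-1}=\int_0^1((1-s)A+sB)^{-2}ds$. For real $p$ and $\operatorname{Im}\sigma^2>0$ this gives
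$$M_1(p)=\iint\nu_1(x)\nu(x')\int_0^1e^{-ip\cdot(sx+(1-s)x')}\,\frac{e^{-b|x-x'|}}{8\pi b}\,ds\,dx\,dx',$$
$$b^2=s(1-s)\,p\cdot p-(1-s)\sigma^2+s\kappa^2,\qquad\operatorname{Re}b>0 .$$
For $\sigma>0$ and $p\cdot p\ge0$, the function $b^2$ is concave in $s$, negative at $0$ and positive at $1$. It has exactly one zero in $[0,1]$, and its derivative there is positive. The limit to real $\sigma$ is therefore obtained by moving the $s$-contour slightly below this zero. The resulting integral is holomorphic in $p$, because $\nu$ and $\nu_1$ have compact support. This proves the claim.

Now suppose $M\equiv0$. For orthonormal $e_1,e_2$, take
$$\eta=\lambda e_1,\qquad k(t)=k_0(\cos t\,e_1+\sin t\,e_2),\qquad k_0=(\lambda^2+\kappa^2)^{1/2}.$$
Then
$$q\cdot q=k_0^2+\lambda^2\cos^2\vartheta-2k_0\lambda\cos\vartheta\cos t .$$
This is positive at $t=0$, and decreases along the positive imaginary axis until it vanishes at some $t_*$. Continue (6.3) along the segment $[0,t_*)$. Since $M_1$ stays bounded, $\hat\nu(\xi(t_*))=0$, where $\xi(t_*)\cdot\xi(t_*)=-\kappa^2$.

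Rotating $e_1,e_2$ shows that $\hat\nu(O\xi(t_*))=0$ for all $O\in SO(3)$. By analyticity the same holds for all $O\in SO(3,\mathbb C)$. This group acts transitively on the quadric $\xi\cdot\xi=-\kappa^2$. In particular,
$$\int e^{\kappa\omega\cdot x}\nu(x)\,dx=0\qquad\text{for all }\omega\in\mathbb S^2 .$$
The expansion of $\Gamma_{i\kappa}$ in spherical harmonics now shows that $\phi=-\Gamma_{i\kappa}*\nu$ vanishes outside a ball. Unique continuation gives $\phi=0$, a contradiction. ∎

### 6.3. Generic visibility

By Lemma 6.1 and Baire's theorem, it suffices to prove the following.

**Proposition 6.3.** *For each $\alpha$ and $m$, there is a dense open set of $(V^{13},V^{23})\in L^\infty(\mathbb B;\mathbb R)^2$ for which the functionals $L^k_\eta$ separate the points of $\mathcal Z^\alpha_m$.*

*Proof.* **Reduction to one example.** If $\alpha=a$, fix a basis $v_1,\dots,v_d$ of $\mathcal Z^a_m$. This space does not depend on $V^{13},V^{23}$.

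If $\alpha\ne a$, fix a basis $P_1,\dots,P_d$ of the harmonic polynomials of degree at most $m$. Whenever $I+\Gamma_0*V^\alpha$ is invertible on $L^2(\mathbb B)$, the solutions of
$$v_j+\Gamma_0*(V^\alpha v_j)=P_j$$
form a basis of $\mathcal Z^\alpha_m$. Invertibility is an open condition. Along any line of potentials through a point where it holds, the $v_j$ are meromorphic, by the analytic Fredholm theorem.

For points $(\eta_i,k_i)$, $1\le i\le d$, put
$$\mathcal D=\det\big(L^{k_i}_{\eta_i}v_j\big).$$
Near any real $(V^{13},V^{23})$ we may keep the parameters of §3 fixed. Indeed, the invertibility in Lemma 3.2 survives small bounded changes of the potentials, and the proof of Proposition 3.4 is unaffected. Formula (4.7) then shows that $L^k_\eta$ is holomorphic in the potentials near that point. By (6.1), these local descriptions agree.

Hence $\mathcal D$ is continuous where it is defined. It is also meromorphic near each real line through a point where it is defined. If $\mathcal D\ne0$ at one point, then $\{\mathcal D\ne0\}$ is therefore open and dense.

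We look for such a point of the form $V^\beta=\tau U$, with $\tau$ small and the other intercluster potential zero. The source is then $-\tau U(z^\beta)\Phi_k$.

**The pair $\alpha=a$.** Take any $U\ne0$. By (4.7) and (6.2),
$$L^k_\eta v=-\tau\,\frac{\hat U(-q/\sin\vartheta)}{\sin^3\vartheta}\,\widehat{v\phi}(q\cot\vartheta)+O(\tau^2),\qquad q=\eta-k .$$
As $\eta$ and $k$ vary, $q$ covers a spherical shell with nonempty interior. Both Fourier transforms are real analytic. If $v\ne0$, then $v\phi\ne0$, by unique continuation for $\phi$.

The coefficient of $\tau$ is thus injective as a linear function of $v$. For suitable points $(\eta_i,k_i)$, we get $\mathcal D\ne0$ for small $\tau\ne0$.

**The pair $\alpha=\beta$.** Here $v_j=P_j+O(\tau)$. Put
$$T(\zeta,E)=\int e^{-i\zeta\cdot z}\big(f_1-V^a(\Delta+V^a-E)^{-1}f_1\big)\,dz,\qquad f_1=-U(z^\beta)\Phi_k .$$
Apply (4.6) to the Hamiltonian $\Delta+V^a$ and the pair $a$, for which $W=0$. Together with (6.2), this gives
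$$T(\zeta,E)=-\frac{\hat U(-q/\sin\vartheta)}{\sin^3\vartheta}\,\Big(\psi_a\big(\zeta^a,(E-|\zeta_a|^2)^{1/2}\big)\phi\Big)^{\wedge}(q\cot\vartheta),\qquad q=\zeta_a-k.\tag{6.4}$$
This expression is analytic near $(\zeta_\beta,\zeta^\beta,E)=(\eta,0,\lambda^2)$, because $E-|\zeta_a|^2=\lambda^2\sin^2\vartheta>0$ there. At that point its last factor equals $M(\eta,k)$.

Expand (4.7) to first order in $\tau$, and undo the deformation by Proposition 3.4. We obtain
$$L^k_\eta v_j=\tau\,P_j(i\partial_{\zeta^\beta})T(\zeta,\lambda^2)\big|_{\zeta_\beta=\eta,\ \zeta^\beta=0}+O(\tau^2).\tag{6.5}$$

By Lemma 6.2 and continuity, we can choose $(\eta_i,k_i)$ with $M(\eta_i,k_i)\ne0$, and such that the $2d$ vectors $\pm q_i=\pm(\eta_i\cos\vartheta-k_i)$ are distinct. The functions $y^\mu e^{\pm iq_i\cdot y/\sin\vartheta}$, $|\mu|\le m$, are linearly independent on $\mathbb B$. So a real $U\in L^\infty(\mathbb B)$ can be chosen for which $\hat U$ has arbitrary complex $m$-jets at the points $-q_i/\sin\vartheta$.

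For fixed $\zeta_\beta$, the map $\zeta^\beta\mapsto q$ is an affine isomorphism. By (6.4), the $m$-jets of $T$ in $\zeta^\beta$ at the $d$ chosen points can therefore be prescribed arbitrarily. Choose them so that the coefficients of $\tau$ in (6.5) form the identity matrix. Then $\mathcal D=\tau^d(1+O(\tau))$, which is nonzero for small $\tau\neq0$. ∎

Let $\mathcal G$ be the intersection of these sets over all $\alpha$ and $m$. On $\mathcal G$ all three pairs are visible, and Theorem 3 follows from Lemma 6.1. ∎

**Remark 6.4.** The same calculation shows that the hypothesis $A\not\equiv0$ of Theorem 1 is generic for three particles. Choose $(\eta,k)$ with $M(\eta,k)\ne0$, and a radial $U$ with $\hat U(-q/\sin\vartheta)\ne0$. For $V^\beta=\tau U$ and $\zeta\in\mathcal F$ near $\eta\in X_\beta$, we have $A_k(\zeta)=\tau T(\zeta,\lambda^2)+O(\tau^2)$ with $T(\zeta,\lambda^2)\neq0$. By (4.2), $A_k(\zeta)$ is real analytic in $(V^{13},V^{23})$. It is therefore nonzero on a dense open set of radial intercluster potentials.
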